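\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{clm}{Claim}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\lm}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\im}{\operatorname{Im}}

\title[Variance of Zeroes of Shift-Invariant GAFs: A Short Proof]
{Variance of the Zeroes of Shift-Invariant Gaussian Analytic Functions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V(T)$ be the variance of the number of zeroes of a shift-invariant Gaussian
analytic function in the rectangle $[-T,T)\times[a,b]$. Feldheim proved that
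$V(T)/T$ has a limit in $(0,\infty]$, and that this limit is finite under an
$L^2$ condition on the spectral density. We give a short, self-contained proof,
which needs only a weaker $L^2$ condition. It rests on one formula, valid for
every non-degenerate spectral measure: up to a bounded error, $V(T)$ is the
integral of an explicit sum of squares against a triangular weight.
\end{abstract}

\maketitle

\section{Introduction}

The zeroes of a Gaussian analytic function (GAF) whose law is unchanged by real
translations form a stationary point process in a strip. The number of them in a
long rectangle $[-T,T)\times[a,b]$ obeys a law of large numbers, which goes back
to Paley and Wiener~\cite[Ch.~X]{PW} and was put in general form by
Feldheim~\cite{F1}. In~\cite{F2} she turned to the variance $V(T)$ of this number.
Her main theorem states that $V(T)/T$ always converges to a positive, possibly
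infinite, limit, and gives a spectral condition for the limit to be finite.

Here we give a new proof of that theorem (Theorem~\ref{thm: main}). We show that
\[
V(T)=\frac1{4\pi^2}\int_{-2T}^{2T}(2T-|x|)\,\kappa(x)\,dx+O(1),
\]
where $\kappa\ge0$ is explicit and does not depend on $T$. The limit then exists
by monotone convergence. It is positive by a Taylor expansion at $x=0$, and its
finiteness follows from Plancherel's theorem.

\subsection{Discussion}

The proof in~\cite{F2} expands the covariance of $\log|f|$ in a series,
differentiates it, and arrives at a sum of double integrals against the convolution
powers of the spectral measure. It requires estimates for singular Gaussian
integrals, the ergodic theorem, and a bound of local limit type to sum the series.
Spectral measures with atoms are treated separately, through the law of large
numbers and a tail estimate. None of these tools is used below. Zhu and
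Guo~\cite{ZG} recently gave a shorter justification of the differentiation step,
for a particular GAF in an annulus.

Our starting point is classical: by the argument principle, the variance is a
double contour integral of a correlation of $f'/f$. For discs the resulting formula
is in Kahane's book~\cite[p.~195]{Kah} (see Kiro and Nishry~\cite[Appendix~A]{KN}),
and Shiffman and Zelditch~\cite{SZ} use a boundary integral of this kind for general
domains. The work closest to ours is that of Buckley and Feldheim~\cite{BF}, who
write the variance of the winding of a stationary process along \emph{one} line in
terms of a non-negative kernel. The aim of finding such a kernel comes from their
paper, and the identity in Lemma~\ref{lem: gauss} is their Lemma~3.1(b), which
extends an exercise of Kahane. For real zeroes, linear lower bounds were proved by
Lachi\`eze-Rey~\cite{LR} and by Assaf, Buckley and Feldheim~\cite{ABF}.

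A rectangle has \emph{two} long edges, and their covariance is subtracted from the
two variances, so the kernel one obtains has no evident sign. Our main observation
is that the cross term is analytic in the horizontal separation of the two points.
Shifting this variable by $i(b-a)$ costs only $O(1)$, and turns the whole kernel
into a sum of squares. We have not found this step, or the formula for $\kappa$, in
the literature. To avoid singular integrals, we compute the covariance between the
zero counts of $f$ and of a slightly perturbed copy of $f$. The perturbation is the
standard Ornstein--Uhlenbeck one, which Peres and Vir\'ag~\cite{PV} applied to
zeroes of GAFs.

\subsection{Definitions}

A \emph{complex Gaussian vector} is a linear image of a vector of independent
variables with density $\pi^{-1}e^{-|z|^2}$. Any two of its coordinates satisfy
$\E\xi=\E[\xi\eta]=0$, and two groups of coordinates which are orthogonal in $L^2$
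are independent.

Let $0<\Delta\le\infty$ and $D_\Delta=\{|\im z|<\Delta\}$. A \emph{stationary GAF}
in $D_\Delta$ is a random analytic function $f$ whose finite-dimensional
distributions are complex Gaussian and invariant under real shifts. Its covariance
has the form
\[
\E\big[f(z)\ov{f(w)}\big]=r(z-\ov w),\qquad
r(z)=\int_\R e^{-2\pi iz\lm}\,d\rho(\lm).
\]
Here the \emph{spectral measure} $\rho$ is a finite positive measure, and the
integral converges absolutely in $D_{2\Delta}$. Thus $r$ and its derivatives are
bounded in every closed horizontal substrip of $D_{2\Delta}$ of finite width. The
process $f'$ is jointly Gaussian with $f$, and its covariances are obtained by
differentiating $r$. We call $f$ \emph{non-degenerate} if the support of $\rho$
contains at least two points.

For $|y|<\Delta$, consider the probability measure
$d\mu_y(\lm)=e^{4\pi y\lm}d\rho(\lm)/r(2iy)$, and put
\begin{equation}\label{eq: JA}
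J_y(\zeta)=\frac{r(\zeta+2iy)}{r(2iy)},\qquad m_y=J_y'(0),\qquad
A_y(\zeta)=J_y'(\zeta)-m_yJ_y(\zeta).
\end{equation}
On the real line, $J_y$ and $A_y$ are the Fourier transforms of $d\mu_y$ and of
$(-2\pi i\lm-m_y)\,d\mu_y$.

\subsection{Results}

Fix $-\Delta<a<b<\Delta$. Let $V(T)$ denote the variance of the number of zeroes of
$f$ in $[-T,T)\times[a,b]$, counted with multiplicity, and define
\begin{equation}\label{eq: kappa}
\kappa(x)=\sum_{n\ge0}\big|A_a(x)J_a(x)^n-A_b(x)J_b(x)^n\big|^2,\qquad x\in\R.
\end{equation}

\begin{thm}\label{thm: main}
For every non-degenerate stationary GAF in $D_\Delta$,
\[
L_1(a,b):=\lim_{T\to\infty}\frac{V(T)}{T}=\frac1{2\pi^2}\int_\R\kappa(x)\,dx\in(0,\infty].
\]
If $d\rho(\lm)=p(\lm)\,d\lm$ and
\begin{equation}\label{eq: L2}
(1+|\lm|)\,e^{4\pi y\lm}p(\lm)\in L^2(\R)\qquad\text{for } y=a \text{ and } y=b,
\end{equation}
then $L_1(a,b)<\infty$.
\end{thm}

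\begin{rmk}
This contains \cite[Theorem~2]{F2}, where \eqref{eq: L2} is assumed with the larger
weight $1+\lm^2$. The weight $1+|\lm|$ matches the condition for linear variance of
the winding in~\cite{BF}.
\end{rmk}

\begin{rmk}
For $r(z)=e^{-z^2/2}$, the zeroes are those of the planar GAF. Here
$J_y(x)=e^{-x^2/2-2ixy}$ and $A_y(x)=-xJ_y(x)$, so that, with $h=b-a$,
\[
L_1(a,b)=\frac1{2\pi^{3/2}}\sum_{n\ge1}\frac{1-(1-2nh^2)e^{-nh^2}}{n^{3/2}}.
\]
The two long edges have total length $4T$. Letting $h\to\infty$, we recover the
variance $\frac1{8\pi^{3/2}}\sum_{n\ge1} n^{-3/2}$ per unit length of boundary found
by Forrester and Honner~\cite{FH}.
\end{rmk}

Section~\ref{sec: formula} establishes the formula for $V(T)$, and
Section~\ref{sec: linear} deduces Theorem~\ref{thm: main} from it. The works cited
above are not used in the proofs.

\section{A Formula for the Variance}\label{sec: formula}

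The goal of this section is the following statement.

\begin{prop}\label{prop: formula}
Let $f$ be a non-degenerate stationary GAF. Then $\kappa$ is bounded, and
\[
\sup_{T>0}\left|V(T)-\frac1{4\pi^2}\int_{-2T}^{2T}(2T-|x|)\,\kappa(x)\,dx\right|<\infty.
\]
\end{prop}

We write $h=b-a$ and $\ell=2T$. The letters $y,v$ always denote heights in $[a,b]$.
The positive constants $c,C$, and those implied by $O(1)$, depend only on $\rho$,
$a$ and $b$.

\subsection{Preliminaries}

\subsubsection{The normalized covariance}
Since $\mu_y$ is a probability measure and $m_y$ is purely imaginary,
\begin{equation}\label{eq: sym}
|J_y(x)|\le1,\qquad J_y(-x)=\ov{J_y(x)},\qquad A_y(-x)=-\ov{A_y(x)}\qquad(x\in\R).
\end{equation}
Let $\psi(y)=\log r(2iy)$. Differentiation gives
\begin{equation}\label{eq: psi}
\psi'(y)=2im_y,\qquad \psi''(y)=-4A_y'(0)=16\pi^2\var(\mu_y)>0,
\end{equation}
where the inequality is due to non-degeneracy. Hence $c\le\psi''\le C$ on $[a,b]$.

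Define $g(z)=f'(z)-m_{\im z}f(z)$. If $\im z=y$, $\im w=v$ and $\zeta=\ov z-\ov w$,
then $\im\zeta=v-y$ and $z-\ov w=\zeta+2iy$. Therefore
\begin{equation}\label{eq: cov}
\E\big[f(z)\ov{f(w)}\big]=r(2iy)J_y(\zeta),\qquad
\E\big[g(z)\ov{f(w)}\big]=r(2iy)A_y(\zeta).
\end{equation}
Exchanging $z$ and $w$ replaces $(y,\zeta)$ by $(v,-\zeta)$. As $A_y(0)=0$, the
variables $g(z)$ and $f(z)$ are independent. Their variances are continuous
functions of $y$ alone.

Let $S_{y,v}$ be the closed strip of all $\zeta$ with $\im\zeta$ between $0$ and
$v-y$, and set
\[
Q_{y,v}(\zeta)=J_y(\zeta)J_v(-\zeta).
\]
For $\zeta\in S_{y,v}$, both $\zeta+2iy$ and $-\zeta+2iv$ have imaginary part in
$[2a,2b]$. So $Q_{y,v}(\zeta)$, $A_y(\zeta)$ and $A_v(-\zeta)$ are analytic near
$S_{y,v}$, and are bounded by $C$ on it.

\begin{lem}\label{lem: Q}
\leavevmode
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\zeta\in S_{y,v}$, then $1-|Q_{y,v}(\zeta)|\ge c\,|\im\zeta|\,|v-y|$.
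\item If $\im\zeta=v-y$, then $Q_{y,v}(\zeta)\in[0,1]$, and both $|A_y(\zeta)|^2$ and
$|A_v(-\zeta)|^2$ are at most $C\,(1-Q_{y,v}(\zeta))$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $Q_{y,v}(\zeta)=Q_{v,y}(-\zeta)$, we may assume $y\le v$. Write
$\im\zeta=2s$, where $0\le 2s\le v-y$. From $|r(z)|\le r(i\im z)$ we get
\begin{align*}
\log|Q_{y,v}(\zeta)|&\le\psi(y+s)-\psi(y)+\psi(v-s)-\psi(v)\\
&=-\int_0^s\big(\psi'(v-s+\sigma)-\psi'(y+\sigma)\big)\,d\sigma
\le-c\,s(v-y-s)\le-\tfrac c2\,s(v-y).
\end{align*}
This gives (i), because $s(v-y)\le h^2$.

(ii) Choose $z,w$ at heights $y,v$ with $\zeta=\ov z-\ov w$. By~\eqref{eq: cov},
$Q_{y,v}(\zeta)$ is the squared modulus of the correlation coefficient of $f(z)$
and $f(w)$. Thus it lies in $[0,1]$, and $f(w)$ is the sum of a multiple of $f(z)$
and a variable $\xi$ with $\E|\xi|^2=r(2iv)(1-Q_{y,v}(\zeta))$. As $g(z)$ is
orthogonal to $f(z)$, we have $r(2iy)A_y(\zeta)=\E[g(z)\ov\xi]$. The
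Cauchy--Schwarz inequality gives the bound for $A_y(\zeta)$. For $A_v(-\zeta)$,
exchange $z$ and $w$.
\end{proof}

\subsubsection{A Gaussian identity}

\begin{lem}\label{lem: gauss}
Let $(\xi,\eta,\alpha,\beta)$ be a complex Gaussian vector with
$\E|\xi|^2=\E|\eta|^2=1$ and $\E[\alpha\ov\xi]=\E[\beta\ov\eta]=0$. Put
$\gamma=\E[\xi\ov\eta]$, and suppose that $|\gamma|^2\le t<1$. Then
\[
\E\left|\frac{\alpha\beta}{\xi\eta}\right|\le C_t\,\|\alpha\|_2\|\beta\|_2
\qquad\text{and}\qquad
\E\left[\frac{\alpha\beta}{\xi\eta}\right]
=\frac{\E[\alpha\ov\eta]\;\E[\beta\ov\xi]}{1-|\gamma|^2},
\]
where $C_t$ depends only on $t$.
\end{lem}

\begin{proof}
The covariance matrix of $(\xi,\eta)$ has eigenvalues $1\pm|\gamma|$, so the density
of this pair is at most $(1-t)^{-1}e^{-(|\xi|^2+|\eta|^2)/2}$. Hence
$\E|\xi\eta|^{-3/2}$ is bounded in terms of $t$, and H\"older's inequality with
exponents $6,6,\frac32$ proves the first assertion.

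For the second, write
\[
\alpha=\frac{\E[\alpha\ov\eta]}{1-|\gamma|^2}\,(\eta-\ov\gamma\xi)+\alpha',\qquad
\beta=\frac{\E[\beta\ov\xi]}{1-|\gamma|^2}\,(\xi-\gamma\eta)+\beta'.
\]
The pair $(\alpha',\beta')$ is orthogonal to $(\xi,\eta)$, hence independent of it,
and $\E\alpha'=\E\beta'=\E[\alpha'\beta']=0$. So $\alpha'$ and $\beta'$ contribute
nothing to the expectation. Also $\E[\eta/\xi]=\ov\gamma$, because
$\eta-\ov\gamma\xi$ is independent of $\xi$, and likewise $\E[\xi/\eta]=\gamma$.
It remains to note that
\[
\E\left[\frac{(\eta-\ov\gamma\xi)(\xi-\gamma\eta)}{\xi\eta}\right]
=1-\gamma\,\E\Big[\frac\eta\xi\Big]-\ov\gamma\,\E\Big[\frac\xi\eta\Big]+|\gamma|^2
=1-|\gamma|^2.\qedhere
\]
\end{proof}

\subsection{A double contour integral}

Let $N$ be the number of zeroes of $f$ in $R=[0,\ell]\times[a,b]$. By the
independence of $g(z)$ and $f(z)$, for $z\in R$ we have
\[
\E\left|\frac{g(z)}{f(z)}\right|\le C,\qquad \E\left[\frac{g(z)}{f(z)}\right]=0.
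\]
In particular $\int_{\partial R}|f'/f|\,|dz|$ has finite mean. A zero of $f$ on
$\partial R$ would make this integral diverge, so almost surely there is none. By
stationarity, $V(T)=\var N$. By the argument principle, $\E N<\infty$ and
\begin{equation}\label{eq: arg}
N-\E N=\frac1{2\pi i}\oint_{\partial R}\frac{g(z)}{f(z)}\,dz.
\end{equation}

Take an independent copy $\tilde f$ of $f$, and for $0<t<1$ put
\[
f_t=\sqrt t\,f+\sqrt{1-t}\,\tilde f.
\]
This function has the same law as $f$. Let $g_t$ and $N_t$ be defined from $f_t$ as
$g$ and $N$ were from $f$.

\begin{clm}\label{clm: limit}
$V(T)=\lim_{t\uparrow1}\cov(N,N_t)$, where the value $+\infty$ is allowed.
\end{clm}

\begin{proof}
As $t\uparrow1$, $f_t\to f$ uniformly on $R$. By Rouch\'e's theorem, $N_t\to N$
almost surely. Fatou's lemma and the Cauchy--Schwarz inequality now give
\[
\E[N^2]\le\liminf_{t\uparrow1}\E[NN_t]\le\limsup_{t\uparrow1}\E[NN_t]\le\E[N^2].
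\]
Since $\E N_t=\E N<\infty$, the claim follows.
\end{proof}

We keep $t$ fixed until Section~\ref{sec: squares}; recall that $c$, $C$ and $O(1)$
depend neither on $t$ nor on $\ell$. Define
\begin{equation}\label{eq: k}
k_{y,v}(\zeta)=-\frac{t\,A_y(\zeta)A_v(-\zeta)}{1-t\,Q_{y,v}(\zeta)},\qquad
P_{y,v}(x)=k_{y,v}\big(x+i(v-y)\big)\quad(x\in\R).
\end{equation}
By Lemma~\ref{lem: Q}(i), the denominator does not vanish on $S_{y,v}$, so
$k_{y,v}$ is analytic near this strip. Note that $k_{v,y}(\zeta)=k_{y,v}(-\zeta)$.

\begin{clm}\label{clm: contour}
Writing $z=x+iy$ and $w=u+iv$, we have
\begin{equation}\label{eq: contour}
4\pi^2\cov(N,N_t)=\oint_{\partial R}\oint_{\partial R}P_{y,v}(x-u)\,dz\,dw,
\end{equation}
and the integrand is symmetric in $z$ and $w$.
\end{clm}

\begin{proof}
Apply Lemma~\ref{lem: gauss} to
\[
(\xi,\alpha)=\frac{(f(z),g(z))}{\sqrt{r(2iy)}},\qquad
(\eta,\beta)=\frac{(f_t(w),g_t(w))}{\sqrt{r(2iv)}}.
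\]
With $\zeta=\ov z-\ov w=x-u+i(v-y)$, formula~\eqref{eq: cov} gives
$|\gamma|^2=tQ_{y,v}(\zeta)\le t$ and
$\E[\alpha\ov\eta]\,\E[\beta\ov\xi]=tA_y(\zeta)A_v(-\zeta)$. Thus
\[
\E\left[\frac{g(z)}{f(z)}\cdot\frac{g_t(w)}{f_t(w)}\right]=-P_{y,v}(x-u).
\]
Now multiply \eqref{eq: arg} by the same identity for $f_t$, and take expectations.
The first assertion of Lemma~\ref{lem: gauss} justifies the use of Fubini's theorem.
The symmetry follows from $k_{v,y}(\zeta)=k_{y,v}(-\zeta)$.
\end{proof}

\subsection{The vertical edges}

The next claim controls all of our error terms. Put
\[
B_{y,v}=\int_0^\ell\big(P_{y,v}(x)-P_{y,v}(-x)\big)\,dx.
\]

\begin{clm}\label{clm: bounds}
We have $|P_{y,v}(x)|\le C$ for all $x\in\R$, and $|B_{y,v}|\le C$.
\end{clm}

\begin{proof}
The first bound is immediate from Lemma~\ref{lem: Q}(ii), since $1-Q\le1-tQ$ for
$Q\in[0,1]$. For the second, let $z_\pm=\pm x+i(y+v)$ and
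\[
q(x)=Q_{y,v}\big(x+i(v-y)\big)=\frac{r(z_+)\,r(z_-)}{r(2iy)\,r(2iv)}.
\]
In this notation,
\[
P_{y,v}(x)=-\frac t{1-tq(x)}\cdot
\frac{\big(r'(z_+)-m_yr(z_+)\big)\big(r'(z_-)-m_vr(z_-)\big)}{r(2iy)\,r(2iv)}.
\]
Changing the sign of $x$ exchanges $z_+$ and $z_-$, and preserves $q$. On
subtracting, only the mixed products $r'r$ survive:
\[
P_{y,v}(x)-P_{y,v}(-x)=-(m_y-m_v)\frac{tq'(x)}{1-tq(x)},
\qquad\text{so}\qquad
B_{y,v}=(m_y-m_v)\log\frac{1-tq(\ell)}{1-tq(0)}.
\]
This vanishes if $y=v$. Otherwise, $|m_y-m_v|\le C|v-y|$ by~\eqref{eq: psi}, and
$c(v-y)^2\le1-tq\le1$ by Lemma~\ref{lem: Q}. Hence
$|B_{y,v}|\le C|v-y|\log\frac1{c(v-y)^2}$, which is bounded for $0<|v-y|\le h$.
\end{proof}

We split~\eqref{eq: contour} according to the edges containing $z$ and $w$. The part
where both edges are vertical is $O(1)$, since $P_{y,v}$ is bounded. If $z$ runs
over the horizontal edge at height $y$, and $w$ over the two oppositely oriented
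vertical edges, we get
\[
\pm i\int_a^b\!\!\int_0^\ell\big(P_{y,v}(x-\ell)-P_{y,v}(x)\big)\,dx\,dv
=\mp i\int_a^bB_{y,v}\,dv=O(1).
\]
The same holds with $z$ and $w$ exchanged. Only the horizontal edges remain, and by
the symmetry of the integrand,
\begin{equation}\label{eq: horizontal}
4\pi^2\cov(N,N_t)=\int_{-\ell}^{\ell}(\ell-|x|)
\big(k_{a,a}(x)+k_{b,b}(x)-2k_{a,b}(x+ih)\big)\,dx+O(1).
\end{equation}

\subsection{Shifting the cross term}

We now move the last term in~\eqref{eq: horizontal} to the real axis. For
$0\le s\le h$, let
\[
I(s)=\int_{-\ell}^{\ell}(\ell-|x|)\,k_{a,b}(x+is)\,dx.
\]

\begin{clm}\label{clm: shift}
$I(h)=I(0)+O(1)$.
\end{clm}

\begin{proof}
By analyticity, $\partial_s=i\partial_x$ on $k_{a,b}(x+is)$. Integrating by parts,
we find
\begin{align*}
I'(s)&=i\int_0^\ell\big(k_{a,b}(x+is)-k_{a,b}(-x+is)\big)\,dx,\\
I''(s)&=2k_{a,b}(is)-k_{a,b}(\ell+is)-k_{a,b}(-\ell+is).
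\end{align*}
Thus $I'(h)=iB_{a,b}=O(1)$ by Claim~\ref{clm: bounds}. The numerator of $k_{a,b}$ is
bounded on $S_{a,b}$, so Lemma~\ref{lem: Q}(i) gives $|I''(s)|\le C/s$. Therefore
\[
I(h)-I(0)=hI'(h)-\int_0^hsI''(s)\,ds=O(1).\qedhere
\]
\end{proof}

\subsection{A sum of squares}\label{sec: squares}

\begin{proof}[Proof of Proposition~\ref{prop: formula}]
For real $x$, the relations~\eqref{eq: sym} turn~\eqref{eq: k} into a geometric
series:
\[
k_{y,v}=\frac{t\,A_y\ov{A_v}}{1-t\,J_y\ov{J_v}}
=\sum_{n\ge0}t^{n+1}\,A_yJ_y^n\;\ov{A_vJ_v^n}.
\]
Since $k_{b,a}(x)=k_{a,b}(-x)$, Claim~\ref{clm: shift} allows us to replace
$2k_{a,b}(x+ih)$ in~\eqref{eq: horizontal} by $k_{a,b}(x)+k_{b,a}(x)$. We obtain
\[
4\pi^2\cov(N,N_t)=\int_{-\ell}^{\ell}(\ell-|x|)\sum_{n\ge0}t^{n+1}
\big|A_a(x)J_a(x)^n-A_b(x)J_b(x)^n\big|^2\,dx+O(1).
\]
Let $t\uparrow1$. The left side tends to $4\pi^2V(T)$ by Claim~\ref{clm: limit},
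the sum increases to $\kappa(x)$, and the error is bounded uniformly in $t$ and
$\ell$. Finally, Lemma~\ref{lem: Q}(ii) with $v=y$ gives
$|A_y(x)|^2\le C(1-|J_y(x)|^2)$. Hence $\sum_n|A_y(x)J_y(x)^n|^2\le C$, and $\kappa$
is bounded. The proposition follows by monotone convergence.
\end{proof}

\section{Theorem~\ref{thm: main}: Growth of the Variance}\label{sec: linear}

\subsection{The limit exists and is positive}

By Proposition~\ref{prop: formula},
\[
\frac{V(T)}T=\frac1{2\pi^2}\int_{-2T}^{2T}\Big(1-\frac{|x|}{2T}\Big)\kappa(x)\,dx
+O\Big(\frac1T\Big).
\]
Since $\kappa\ge0$, the integral increases to $\int_\R\kappa$ as $T\to\infty$. This
proves that the limit exists and has the stated value.

If $\kappa(x)=0$, then the terms $n=0$ and $n=1$ of~\eqref{eq: kappa} vanish, which
forces $A_a(x)(J_a(x)-J_b(x))=0$. However, as $x\to0$,
\[
A_a(x)\big(J_a(x)-J_b(x)\big)=A_a'(0)\,(m_a-m_b)\,x^2+o(x^2),
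\]
and~\eqref{eq: psi} shows that $A_a'(0)\ne0$ and $m_a\ne m_b$. Thus $\kappa>0$ in a
punctured neighborhood of the origin, and $L_1(a,b)>0$.

\subsection{The limit is finite under the $L^2$ condition}

Assume~\eqref{eq: L2}, and let $y\in\{a,b\}$. The measure $\mu_y$ has a density, so
$J_y(x)\to0$ as $|x|\to\infty$ by the Riemann--Lebesgue lemma. The density of
$(-2\pi i\lm-m_y)\,d\mu_y$ is square integrable, so $A_y\in L^2(\R)$ by Plancherel's
theorem. Outside a bounded interval we have $|J_a|^2,|J_b|^2\le\frac12$, and
therefore
\[
\kappa\le4\big(|A_a|^2+|A_b|^2\big).
\]
As $\kappa$ is also bounded, it is integrable, and $L_1(a,b)<\infty$. This completes
the proof of Theorem~\ref{thm: main}.\qed

\end{document}
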